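\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{An elementary proof of the Yang--Baxter property\\
of the lifted Krichever--Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Papageorgiou and Tongas showed that the discrete Krichever--Novikov equation lifts
to a unitary Yang--Baxter map with an elliptic Lax matrix. We give a short proof in
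which every calculation is displayed. It rests on a symmetry of one product of two
$2\times2$ matrices, and uses neither elliptic functions nor consistency around the cube.
\end{abstract}

\section{Introduction}

The Yang--Baxter (YB) equation entered mathematical physics through many-body
scattering and lattice statistical mechanics \cite{yang,baxter}, and already in
Baxter's work it was tied to elliptic curves. Its set-theoretical version was put
forward by Drinfel'd \cite{drin}. The solutions, known as YB maps \cite{ves}, often
describe what happens to two matrix factors when their order is reversed \cite{SV}.
Odesskii \cite{odes} obtained elliptic solutions in this way from matrix
$\theta$-functions.

Integrable equations on quad-graphs are another source of YB maps. At the top of the
Adler--Bobenko--Suris list \cite{ABS} stands $Q_4$, the discrete Krichever--Novikov (KN)
equation, found by Adler \cite{adler} and given a Lax pair by Nijhoff \cite{nij}.
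Papageorgiou and Tongas lifted its Jacobi form \cite{hieta} to a map of
$\mathbb{C}^2\times\mathbb{C}^2$. Their main result \cite[Proposition 4.1]{PT} says
that this is a unitary YB map with an explicit Lax matrix. Lifts of the whole list
were studied further in \cite{KT}.

The difficulty lies in the Lax equation, and we know of two earlier routes to it.
In \cite{PT} both sides are expanded in the spectral parameter, which gives
$4\times14$ scalar equations. The map is extracted from five of them, and its
substitution into the whole system is left as a calculation that is not displayed.
The other route is contained in the work of Adler and Suris \cite{AS}, which is the
closest to ours. They start from the three-leg form of $Q_4$, which requires
uniformizing the fields and proving identities for the Weierstrass $\sigma$-function.
From it they deduce the tetrahedron property and consistency around the cube.
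An embedding into $\mathbb{Z}^3$ then gives a zero curvature representation of a
two-field system of the same type \cite[Propositions 1, 2 and 9]{AS}. To reach the
statement of \cite{PT} one must still pass from the Weierstrass form to the Jacobi form.

Our aim is a proof that needs neither the large substitution nor the function theory.
We multiply two $2\times2$ matrices with binomial entries and read off a symmetry of
the product. This symmetry is one half of the Lax equation, and the other half is its
mirror image. The last step, from the Lax equation to the YB property, is the kernel
argument of \cite{PT}, which we reproduce in full.

Section \ref{sec:def} fixes the notation. In Section \ref{sec:exch} we establish the
symmetry, and in Section \ref{sec:KN} we state and prove the theorem. These sections
rely on no outside result. Section \ref{sec:LL} is a supplement on the
Landau--Lifshits map of \cite{PT}, and Section \ref{sec:concl} contains closing comments.

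\section{Definitions and notation}\label{sec:def}

\subsection*{The Jacobi quartic}

The parameters $\ba=(a,A)$, $\bb=(b,B)$, $\bl=(\lambda,\Lambda)$ are points of the
elliptic curve
\[
\mathcal{E}=\{(a,A)\in\mathbb{C}^2:\ A^2=a^4+k\,a^2+1\},\qquad k^2\neq4,
\]
and $\be=(0,1)$. The fields $\bx=(x,X)$, $\by=(y,Y)$, etc.\ are points of
$\mathbb{C}^2$. Since we deal with rational maps, fields and parameters are taken
generic. On $\mathcal{E}$ we have $a^2B^2-b^2A^2=(a^2-b^2)(1-a^2b^2)$, so we may put
\begin{equation}
[\ba,\bb]=\frac{aB-bA}{1-a^2b^2}=\frac{a^2-b^2}{aB+bA}=-[\bb,\ba]. \label{eq:bracket}
\end{equation}
Throughout we write
\[
c=[\ba,\bb],\qquad m=[\ba,\bl],\qquad n=[\bb,\bl],\qquad
\hat t=\begin{bmatrix}1\\ t\end{bmatrix}\quad(t\in\mathbb{C}).
\]

\subsection*{YB maps and Lax matrices}

Let $R$ be a birational map of $\mathbb{C}^2\times\mathbb{C}^2$ depending on
$(\ba,\bb)$. On a product of copies of $\mathbb{C}^2$ carrying parameters
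$\ba_1,\ba_2,\dots$, let $R^{(i,j)}$ act as $R$, with parameters $(\ba_i,\ba_j)$,
on the ordered pair of factors $(i,j)$.

\begin{defin}[\cite{ves,SV,PT}]
(i) $R$ is a YB map if
\[
R^{(2,3)}R^{(1,3)}R^{(1,2)}=R^{(1,2)}R^{(1,3)}R^{(2,3)},
\]
and it is unitary if $R^{(2,1)}R^{(1,2)}=\mathrm{Id}$.

(ii) $L(\bx;\ba,\bl)$ is a Lax matrix of $R$ if $R(\bx,\by)=(\bp,\bq)$ implies
\begin{equation}
L(\by;\bb,\bl)\,L(\bx;\ba,\bl)=L(\bp;\ba,\bl)\,L(\bq;\bb,\bl) \label{eq:lax}
\end{equation}
identically in $\bl$. It is a strong Lax matrix if the converse holds too.
\end{defin}

The Lax matrix of \cite{PT} is normalized by a square root which does not depend on
$\bl$. Equation \eqref{eq:lax} is therefore understood with a suitable choice of these
roots, the same for all $\bl$.

\section{An exchange relation for the discrete KN equation}\label{sec:exch}

\subsection*{Addition formulae}

We need three classical addition formulae for the Jacobi sine. In algebraic form
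they follow directly from \eqref{eq:bracket}.

\begin{lem}\label{lem:add}
For $\ba,\bb,\bl\in\mathcal{E}$,
\begin{gather}
2A\lambda m=a^2(1+\lambda^2m^2)-\lambda^2-m^2, \label{eq:euler}\\
an+c\lambda=bm\,(1+anc\lambda),\qquad b\,(ac+n\lambda)=m\,(a\lambda+nc). \label{eq:add}
\end{gather}
\end{lem}

\begin{proof}
Subtracting $a\Lambda-\lambda A=m(1-a^2\lambda^2)$ from
$a\Lambda+\lambda A=(a^2-\lambda^2)/m$ gives \eqref{eq:euler}.
Let $E_1,E_2$ be the left side minus the right side in the two equations
\eqref{eq:add}. For either sign we have, trivially,
\[
\lambda(aB-bA)\mp b(a\Lambda\mp\lambda A)\pm a(b\Lambda\mp\lambda B)=0 .
\]
By \eqref{eq:bracket} these two identities read
\begin{align*}
0&=\lambda c(1-a^2b^2)-bm(1-a^2\lambda^2)+an(1-b^2\lambda^2)=E_1-ab\lambda E_2,\\
0&=mn\lambda c(1-a^2b^2)+bn(a^2-\lambda^2)-am(b^2-\lambda^2)=abE_1-\lambda E_2 .
\end{align*}
Hence $E_1=a^2b^2E_1$, and so $E_1=E_2=0$.
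\end{proof}

\subsection*{The equation as a M\"obius transformation}

In Jacobi form the discrete KN equation is
\[
a(tx+wy)-b(ty+wx)-c\,\big(tw+xy-ab(1+txyw)\big)=0 .
\]
Its solution for $w$ is
\begin{equation}
F(t,x,y;\ba,\bb)=\frac{c(xy-ab)+(by-ax)\,t}{ay-bx+c(abxy-1)\,t}. \label{eq:F}
\end{equation}
In other words, $\hat w$ is proportional to $M(x,y;a,b,c)\,\hat t$, where
\[
M(x,y;a,b,c)=\begin{bmatrix} ay-bx & c(abxy-1)\\ c(xy-ab) & by-ax\end{bmatrix}.
\]
We regard $M$ as a polynomial in five scalar arguments. It is generically invertible,
since its determinant at $x=y=0$ is $-abc^2$, and it satisfies
\begin{equation}
M(y,x;b,a,-c)=-M(x,y;a,b,c). \label{eq:mirror}
\end{equation}

\begin{prop}\label{prop:exch}
For all $x,y,z$,
\begin{equation}
m\,M(x,z;b,n,\lambda)\,M(x,y;a,b,c)=b\,M(x,y;m,n,c)\,M(x,z;a,m,\lambda). \label{eq:exch}
\end{equation}
\end{prop}

\begin{proof}
The claim is that $T=b^{-1}M(x,z;b,n,\lambda)\,M(x,y;a,b,c)$ keeps its value under
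the interchange of letters
\[
(y,b,c)\longleftrightarrow(z,m,\lambda).
\]
This interchange preserves the relations \eqref{eq:add}, which are all that we shall
use. It also preserves the two quantities
\[
\gamma=1+anc\lambda,\qquad \delta=\frac{ac+n\lambda}{m}=\frac{a\lambda+nc}{b}.
\]
Multiplying out, we find
\begin{align*}
T_{11}&=a(yz+c\lambda)+nx^2(1+c\lambda yz)
 -x\Big\{\frac{an+c\lambda}{b}\,y+b(1+anc\lambda)\,z\Big\},\\
T_{22}&=n(yz+c\lambda)+ax^2(1+c\lambda yz)
 -x\Big\{b(1+anc\lambda)\,y+\frac{an+c\lambda}{b}\,z\Big\},\\
T_{12}&=-(\lambda y+cz)-anx^2(cy+\lambda z)
 +x\Big\{\frac{a\lambda+nc}{b}+b(ac+n\lambda)\,yz\Big\},\\
T_{21}&=-an(\lambda y+cz)-x^2(cy+\lambda z)
 +x\Big\{b(ac+n\lambda)+\frac{a\lambda+nc}{b}\,yz\Big\}.
\end{align*}
Everything outside the braces is symmetric. By \eqref{eq:add} the braces equal
$\gamma(my+bz)$, $\gamma(by+mz)$, $\delta(1+bm\,yz)$ and $\delta(bm+yz)$, which are
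symmetric as well.
\end{proof}

\begin{rem}
Up to its scalar factor, \eqref{eq:exch} expresses the known tetrahedron property of
$Q_4$ \cite{ABS}, which in \cite[Sections 2 and 3]{AS} is derived from the three-leg
form. The use of such matrices on the diagonals of quadrilaterals goes back to
\cite{BS,AS}.
\end{rem}

\section{The lifted KN equation as a YB map}\label{sec:KN}

We can now prove the theorem of Papageorgiou and Tongas.

\begin{prop}[{\cite[Proposition 4.1]{PT}}]\label{prop:main}
With $F$ as in \eqref{eq:F}, define $R(\bx,\by)=(\bp,\bq)$ by
\[
(p,P)=\big(F(y,x,Y;\ba,\bb),\,Y\big),\qquad (q,Q)=\big(x,\,F(X,x,Y;\ba,\bb)\big).
\]
Then $R$ is a unitary YB map. It has the strong Lax matrix
$L(\bx;\ba,\bl)=\rho(\bx;\ba)^{-1/2}\,W(\bx;\ba,\bl)$, where
\begin{gather*}
W(\bx;\ba,\bl)=\begin{bmatrix}-\lambda X-mx & a(1+\lambda m\,xX)\\
-a(xX+\lambda m) & \lambda x+mX\end{bmatrix},\qquad m=[\ba,\bl],\\
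\rho(\bx;\ba)=a^2(1+x^2X^2)-x^2-X^2+2AxX .
\end{gather*}
\end{prop}

\begin{proof}
Write $W_{\ba}(x,X)$ for $W(\bx;\ba,\bl)$, and $\adj$ for the adjugate.
By inspection,
\begin{equation}
W_{\ba}(x,X)\,\hat z=M(x,z;a,m,\lambda)\,\hat X,\qquad
\adj W_{\ba}(x,X)=-W_{\ba}(X,x), \label{eq:WM}
\end{equation}
and by \eqref{eq:euler},
\begin{align}
\det W_{\ba}(x,X)&=\lambda m\big(a^2(1+x^2X^2)-x^2-X^2\big)
 +xX\big(a^2(1+\lambda^2m^2)-\lambda^2-m^2\big)\nonumber\\
&=\lambda m\,\rho(\bx;\ba). \label{eq:det}
\end{align}
The same formulae hold for $W_{\bb}$, with $b,n$ in place of $a,m$.

\medskip\noindent\emph{The Lax equation.}
Put $K=M(x,Y;a,b,c)$ and $N=M(x,Y;m,n,c)$. The map $R$ retains $x$ and $Y$, and its
other two components are given by
\[
K\hat X=\xi\,\hat Q,\qquad K\hat y=\eta\,\hat p ,
\]
with nonzero scalars $\xi,\eta$. In particular $R$ is birational.
Take \eqref{eq:exch} with $Y$ in place of $y$ and apply it to $\hat X$.
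By \eqref{eq:WM} the result is
$m\xi\,W_{\bb}(x,Q)\,\hat z=b\,N\,W_{\ba}(x,X)\,\hat z$. As $z$ is arbitrary,
\begin{equation}
b\,N\,W_{\ba}(x,X)=m\xi\,W_{\bb}(x,Q). \label{eq:half1}
\end{equation}
In this identity interchange $(x,X,\ba)$ with $(Y,y,\bb)$. Then $m$ and $n$ are
interchanged and $c$ changes sign. By \eqref{eq:mirror}, $K$ and $N$ merely change sign,
so $(\xi,Q)$ becomes $(-\eta,p)$. Thus $a\,N\,W_{\bb}(Y,y)=n\eta\,W_{\ba}(Y,p)$,
and taking adjugates gives
\begin{equation}
a\,W_{\bb}(y,Y)\,\adj N=n\eta\,W_{\ba}(p,Y). \label{eq:half2}
\end{equation}
The product of \eqref{eq:half2} and \eqref{eq:half1} is
\begin{equation}
W_{\bb}(y,Y)\,W_{\ba}(x,X)=\kappa\,W_{\ba}(p,Y)\,W_{\bb}(x,Q),\qquad
\kappa=\frac{mn\,\xi\eta}{ab\,\det N}. \label{eq:WW}
\end{equation}
Taking determinants and using \eqref{eq:det}, we get
$\rho(\bx;\ba)\rho(\by;\bb)=\kappa^2\rho(\bp;\ba)\rho(\bq;\bb)$.
So $\kappa$, as a rational function of $\bl$ on the irreducible curve $\mathcal{E}$,
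has constant square and is therefore constant. Choose the roots so that
\[
\rho(\bx;\ba)^{1/2}\rho(\by;\bb)^{1/2}=\kappa\,\rho(\bp;\ba)^{1/2}\rho(\bq;\bb)^{1/2}.
\]
Then \eqref{eq:WW} is the Lax equation \eqref{eq:lax}.

\medskip\noindent\emph{Uniqueness of factorization} (as in \cite{PT}).
Let $\Pi=W_{\ba_r}(x_r,X_r)\cdots W_{\ba_1}(x_1,X_1)$ with generic $\bx_i$ and $\ba_i$.
Let $\Pi'$ be the same product formed with any points $\bx_i'$, and suppose that
$\Pi$ is a constant multiple of $\Pi'$. We claim that $\bx_i'=\bx_i$ for all $i$.
Since $[\ba,\be]=a$ and $[\ba,\ba]=0$,
\begin{equation}
W(\bx;\ba,\be)=a\,\hat X\,[\,-x\quad 1\,],\qquad
W(\bx;\ba,\ba)=a\,\hat x\,[\,-X\quad 1\,]. \label{eq:rank1}
\end{equation}
At $\bl=\be$ the product $\Pi$ is nonzero, because $X_{i-1}\neq x_i$, so its kernel
is spanned by $\hat x_1$. At $\bl=\ba_1$ the factors with $i>1$ are invertible by
\eqref{eq:det}, so the kernel is spanned by $\hat X_1$. At these two points $\Pi'$
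annihilates $\hat x_1'$ and $\hat X_1'$ respectively. Hence $\bx_1'=\bx_1$.
Cancelling the rightmost factor, we obtain the claim by induction on $r$.

\medskip\noindent\emph{The YB property and unitarity.}
Let $L_i$ denote the Lax matrix with parameter $\ba_i$, evaluated at the current value
of the $i$-th field. By \eqref{eq:lax}, applying $R^{(i,j)}$ rewrites $L_jL_i$ as
$L_iL_j$ and preserves the product up to a constant sign. The two sides of the YB
equation give the two chains
\begin{gather*}
L_3L_2L_1\to L_3L_1L_2\to L_1L_3L_2\to L_1L_2L_3,\\
L_3L_2L_1\to L_2L_3L_1\to L_2L_1L_3\to L_1L_2L_3 .
\end{gather*}
The final fields are generic, because $R$ is birational, so they coincide by the claim
with $r=3$. The claim with $r=2$, applied to $L_2L_1\to L_1L_2\to L_2L_1$, gives
unitarity. It also shows that \eqref{eq:lax} has no solution $(\bp,\bq)$ other than
$R(\bx,\by)$, so $L$ is strong.
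\end{proof}

\begin{rem}
Setting $\bl=\be$ in \eqref{eq:WW} and using \eqref{eq:rank1}, we find
$\kappa=(X-y)/(Q-p)$. The Lax equation can thus be written without square roots:
\[
\frac{W(\by;\bb,\bl)\,W(\bx;\ba,\bl)}{X-y}=\frac{W(\bp;\ba,\bl)\,W(\bq;\bb,\bl)}{Q-p}.
\]
This identity, the YB equation and unitarity extend by continuity to the degenerate
quartics $k=\pm2$.
\end{rem}

\section{A comment on the Landau--Lifshits map}\label{sec:LL}

Section 5 of \cite{PT} contains a second elliptic YB map, attached to a discrete
Landau--Lifshits equation. With the help of one quoted fact, its YB property and
unitarity also follow from Proposition \ref{prop:main}. The map is
\[
\big((x,X),(y,Y)\big)\mapsto\big((F_1(y,x,Y),\,Y),\ (x,\,F_2(X,x,Y))\big),
\]
with parameters on the curve $A^2+a^3+\alpha a+\beta=0$. The functions given in
\cite{PT} satisfy $F_2(x,y,z)=-F_1(-x,y,z)$. Conjugation by $(x,X)\mapsto(x,-X)$ in
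both factors therefore turns the map into the lift of the single equation
$w=F_1(x,y,-z)$. Cleared of its denominator, this equation is
\begin{multline*}
s_1\,xyzw-s_2(xyz+xyw+xzw+yzw)+s_3(xw+yz)-\tfrac12(\alpha s_1+s_3)(x+w)(y+z)\\
+\tfrac12\vartheta\,(x-w)(y-z)-(\alpha s_2+2\beta s_1)(x+y+z+w)
+\alpha^2s_1-4\beta s_2=0,
\end{multline*}
where $s_j=Ba^{j-1}+Ab^{j-1}$ and
$\vartheta=\big(ab(\alpha s_0+3s_2)+4\beta s_1+3\alpha s_2+s_4\big)/(a-b)$.

Multiplied by $2i$, this is Adler's Weierstrass form of the discrete KN equation
\cite[Theorem 2]{adler}. His fields $(u,v,\tilde v,w)$ are our $(x,y,z,w)$, the
invariants are $g_2=-4\alpha$, $g_3=-4\beta$, and the parameter points are $(a,2iA)$
and $(b,2iB)$. The Weierstrass form is carried into the Jacobi form by a M\"obius
transformation of the field together with a birational transformation of the
parameters; see \cite[Section 2]{AHN}, where this is attributed to Adler and Suris.
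Lifting commutes with such a change of variables, so the Landau--Lifshits map is
conjugate to $R$. We do not rederive the particular Lax matrix quoted for it in \cite{PT}.

\section{Conclusions}\label{sec:concl}

We have derived the theorem of \cite{PT} from three addition formulae and the symmetry
of one matrix product. The proof also shows why the equation can be lifted. The zero
curvature condition on a quadrilateral splits into the two triangle relations
\eqref{eq:half1} and \eqref{eq:half2}. They share only the matrix $N$ on the diagonal,
and the only fields in $N$ are $x$ and $Y$. The scalar equation corresponds to $X=y$ and
$Q=p$. Since $X,Q$ occur only in the first triangle and $y,p$ only in the second, this
constraint can be dropped, and dropping it gives the lift.

\end{document}
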